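\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{cancel}

\begin{document}

\title{Lepton Mixing and Flavor Protection from Locked $A_4$ Symmetries\\
in Holographic Composite Higgs Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a holographic composite Higgs model in which charged lepton
hierarchies come from localization, and neither lepton mixing nor flavor
protection requires a small flavor breaking on either brane. Doublets, charged
singlets and neutral singlets carry separate discrete symmetries, locked to a
single $A_4$ on the infrared brane. Two results follow for arbitrary brane masses
and kinetic terms. First, the flavor structure of the tree-level neutrino mass
matrix is fixed to all orders in the Higgs vacuum expectation value and in the
Kaluza-Klein expansion. Second, all neutrinoless flavor violating lepton decays,
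$\mu-e$ conversion and the leptonic contributions to electric dipole moments
vanish at every loop order when the seesaw sector is switched off. Restoring it,
we estimate branching ratios below $10^{-36}$. With an icosahedral symmetry for
the neutral singlets, three real parameters describe the whole neutrino sector.
Fixing them with $\theta_{13}$ and the two mass splittings gives $m_1=0$,
$\sin^2\theta_{12}=0.299$, $\sin^2\theta_{23}=0.492$, $\delta=209^\circ$ and
$m_{\beta\beta}=3.1$ meV, in agreement with JUNO and with current global fits.
\end{abstract}

\maketitle

\section{Introduction}

A Higgs boson that is a composite Goldstone boson~\cite{KG} can explain the
stability of the electroweak scale. Gauge-Higgs unification (GHU) in a warped
extra dimension~\cite{RS,MCHM} makes this idea calculable, and it generates fermion
mass hierarchies through the localization of zero modes. Leptons provide its most
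severe test. The limits $\mathcal B(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG}
and $|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{EDM} push the resonances of an anarchic
composite sector above $100$ TeV~\cite{Frigerio,DiLecce}. Moreover, a prediction
for lepton mixing must now face the JUNO result
$\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO}.

Discrete flavor symmetries address both questions. An $A_4$ symmetry~\cite{A4} was
implemented in warped space in~\cite{CDGG}, and del \'Aguila, Carmona and Santiago
extended the construction to GHU~\cite{ACS}. Their model gives approximate
tri-bimaximal mixing, which is now excluded. Its lepton flavor violation (LFV) is
controlled by small flavon vacuum expectation values (v.e.v.), and between $28\%$
and $53\%$ of the points in its favored regions give
$\mathcal B(\mu\to e\gamma)\lesssim10^{-13}$.

Hagedorn and Serone~\cite{HS1,HS2} replaced the flavons by boundary conditions and
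used larger groups to obtain $\theta_{13}\neq0$. They identified two obstacles to
an order one flavor breaking. On the ultraviolet (UV) brane, the residual symmetry
allows flavor violating kinetic terms for the doublets, which dominate
$\mu\to e\gamma$. On the infrared (IR) brane, it allows non-universal neutrino
couplings, which must be tuned or removed by an extra exchange symmetry. For
instance, relative splittings $\delta_\alpha$ shift $\sin^2\theta_{12}$ by
$1.58\,(2\delta_e-\delta_\mu-\delta_\tau)$ in one of their examples~\cite{HS2}, so
that the JUNO error corresponds to $\delta_e=0.2\%$. Other warped models with
discrete symmetries can be found in~\cite{otherwarped}.

Continuous symmetries offer an alternative~\cite{warpedMFV}. Minimal flavor
violation with CP removes LFV and electric dipole moments (EDM), but takes the
Yukawa couplings as an input~\cite{Redi}. A composite sector with
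$U(1)^3\times$CP~\cite{Frigerio} or with an accidental
$U(3)\times$CP~\cite{DiLecce} is compatible with dynamical hierarchies and
suppresses the dipoles. These scenarios generically retain $\mu\to e$ transitions,
and they do not predict the mixing angles.

Our goal is a GHU model with geometric hierarchies, predicted mixing and complete
protection, in which the flavor symmetry is broken at order one. The idea is to
let the doublets form an irreducible triplet on \emph{both} branes. This needs two
changes with respect to~\cite{ACS,HS1,HS2}. First, each charged singlet is promoted
to a bulk triplet with its own bulk mass, and only one of its components is given
a zero mode. The hierarchy then arises without breaking $A_4$ in the bulk or on the
IR brane. Second, doublets and singlets transform under different groups, which are
identified only on the IR brane. Both obstacles above disappear, and we show that a
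separate group for the doublets is necessary to remove the first one.

Several ingredients are borrowed. Flavor breaking by boundary conditions is taken
from~\cite{HS1}. Confining flavor violation to a UV Majorana mass is a leading order
feature of~\cite{CDGG,ACS,HS1}, and the composite sector we obtain is a discrete
analogue of the left-universal one in~\cite{Redi}. Products of flavor groups broken
to their diagonal have been used in modular models~\cite{multi}. Two right-handed
neutrinos~\cite{FGY} aligned by different residual symmetries, together with
generalized CP~\cite{FHZ}, appear in~\cite{tridirect}. What we add is a symmetry
structure that makes the protection and the mixing independent of the brane
couplings, and a mixing pattern that, to our knowledge, is new.

The paper is organized as follows. Section~\ref{model} defines the model, and
Section~\ref{spectrum} solves it at tree level. Loop effects and the remaining
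operators are studied in Section~\ref{higher}, where we distinguish exact statements
from estimates. Section~\ref{constraints} compares the model with experiment and
gives an example, and we conclude in Section~\ref{conclusions}. The appendices
contain the group theory and the bulk solutions.

\section{The model\label{model}}

The background is a slice of $AdS_5$,
\begin{equation}
ds^2=\left(\frac Rz\right)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad
R\le z\le R',\qquad r\equiv R/R'\ll1 .
\end{equation}
The gauge sector is the standard one~\cite{MCHM}. The bulk group
$SO(5)\times U(1)_X$ reduces to $SU(2)_L\times U(1)_Y$ at $z=R$ and to
$SO(4)\times U(1)_X$ at $z=R'$. The Higgs v.e.v. can be removed from the bulk at the
cost of rotating the IR boundary conditions by an angle $\vartheta$, with
\begin{equation}
\sin\vartheta=\frac vf,\qquad f=\frac{2}{g_*R'},\qquad g_*=g\sqrt{\log(1/r)},
\qquad v=246~\text{GeV}.
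\end{equation}

The bulk leptons are listed in Table~\ref{fields}. Each one is a flavor triplet,
whose components we label $e,\mu,\tau$. The multiplets $\zeta$ and $\xi$ contain
doublets $l_\zeta$ and $l_\xi$ of hypercharge $-1/2$, and $SO(4)$ singlets $\nu'$
and $e'$, respectively. This is the custodial embedding~\cite{custodial} used
in~\cite{ACS}. A sign $+$ ($-$) means that the right-handed (left-handed) component
vanishes on the brane, the first sign referring to the UV. We also place five
right-handed singlets on the UV brane: three charged ones, $e_{\alpha R}$, and two
neutral ones, $n_i$.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline
 & ~$SO(5)_X$~ & ~triplet of~ & ~$Z_3$~ & ~charged under~ & boundary conditions\\
\hline
$\zeta$ & $\mathbf 5_0$ & $A_4^L$ & $1$ & $U(1)_\ell$ & $l_\zeta\,[++]$, rest $[-+]$\\
$\xi$ & $\mathbf 5_{-1}$ & $A_4^L$ & $1$ & $U(1)_\ell$ & $[-+]$\\
$E_e,E_\mu,E_\tau$ & $\mathbf 1_{-1}$ & $A_4^E$ & $1,\omega,\omega^2$ & $U(1)_\ell$ & $[+-]$\\
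$N_1$ & $\mathbf 1_0$ & $A_5^{(1)}$ & $1$ & $U(1)_1$ & $[+-]$\\
$N_2$ & $\mathbf 1_0$ & $A_5^{(2)}$ & $1$ & $U(1)_2$ & $[+-]$\\
\hline
\end{tabular}
\caption{Bulk leptons, with $\omega=e^{2\pi i/3}$. All non-zero $U(1)$ charges are
equal to one.\label{fields}}
\end{table}

The bulk is invariant under CP, under the three global lepton numbers in the table,
and under
\begin{equation}
G=A_4^L\times A_4^E\times Z_3\times A_5^{(1)}\times A_5^{(2)} .
\end{equation}
All triplets are written in the real basis of Appendix~\ref{groups}. In this basis
$A_4\subset A_5$, and the Klein group $V\subset A_4$ consists of the diagonal sign
matrices of unit determinant. There are no flavons. The branes preserve the
following subgroups.
\begin{itemize}
\item The IR brane preserves CP, total lepton number and the diagonal $A_4$, which
acts in the same way on all seven triplets.
\item The UV brane preserves $U(1)_\ell$ and
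\begin{equation}
G_{UV}=A_4^L\times V^E\times Z_3\times Z_3^{(1)}\times Z_3^{(2)} .
\end{equation}
It also preserves a transformation CP$'$, which is CP followed by
$N_2\to\mathrm{diag}(1,-1,1)N_2$.
\end{itemize}
The group $Z_3^{(i)}$ acts only on $N_i$ and leaves invariant a single direction
$u_i$,
\begin{equation}
u_1=(\sigma,\gamma,0)^T,\qquad u_2=(-\sigma,i,\gamma)^T,\qquad
\gamma=\frac{\varphi}{\sqrt3},\qquad\sigma=\frac1{\sqrt3\,\varphi},
\label{vectors}
\end{equation}
where $\varphi=(1+\sqrt5)/2$. Note that $\gamma^2+\sigma^2=1$ and $\gamma\sigma=1/3$.
The field $e_{\alpha R}$ has the charges of the $\alpha$ component of $E_\alpha$, and
the $n_i$ are neutral under $G_{UV}$. As usual in the seesaw mechanism, we assume
that the common lepton number of $N_i$ and $n_i$ is broken only by a Majorana mass
below the UV cutoff. It is described by a dimensionless matrix $\theta$ with small
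entries.

We rescale every bulk fermion by $(R/z)^2$, so that its Lagrangian reads
$\bar\chi\,(i\cancel D+\gamma^5D_z-c/z)\,\chi$. The bulk masses are $c_\zeta$,
$c_\xi$, $c_\alpha$ for $E_\alpha$, and $c_i$ for $N_i$. The brane Lagrangians are
\begin{align}
-\mathcal L_{IR}&=\sum_\alpha y_\alpha\,\bar e'_L\cdot E_{\alpha R}
+\sum_iy_i\,\bar\nu'_L\cdot N_{iR}+\text{h.c.}+\ldots,\label{LIR}\\
-\mathcal L_{UV}&=x\,\bar l_{\zeta L}\cdot l_{\xi R}
+\sum_\alpha(\bar E_{\alpha L})_\alpha\,e_{\alpha R}
+\sum_i(\bar N_{iL}\cdot u_i)\,n_i
+\frac12\theta_{ij}\,\overline{n_i^c}\,n_j+\text{h.c.}+\ldots\label{LUV}
\end{align}
Here a dot contracts flavor indices, and the ellipses stand for all other allowed
operators, including brane kinetic terms (BKT). The nine components of the
$E_\alpha$ carry nine different characters of $V^E\times Z_3$, so $e_{\alpha R}$ has
only the mixing shown. The mixing coefficients have been absorbed in the definitions
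of $e_{\alpha R}$ and $n_i$. The parameters $y_\alpha$ and $y_i$ are real by CP, and
$x$ and $\theta$ are real by CP$'$.

These terms modify the boundary conditions. On the UV brane
\begin{equation}
l_{\xi L}=-x\,l_{\zeta L},\qquad
(E_{\alpha R})_\beta=\delta_{\alpha\beta}\,e_{\alpha R},\qquad N_{iR}=u_in_i ,
\label{UVbc}
\end{equation}
and on the IR brane, before the Higgs rotation,
\begin{equation}
E_{\alpha L}=y_\alpha e'_L,\quad N_{iL}=y_i\nu'_L,\quad
e'_R=-\sum_\alpha y_\alpha E_{\alpha R},\quad\nu'_R=-\sum_iy_iN_{iR}.
\label{IRbc}
\end{equation}
Unlike in~\cite{ACS}, all Yukawa couplings arise from $A_4$ invariant IR terms.

\section{The leptonic spectrum\label{spectrum}}

We use the holographic method~\cite{holo}. We hold fixed $e_{\alpha R}$, $n_i$ and
the UV value $(\nu_L,e_L)$ of $l_{\zeta L}$, and integrate out the bulk. This includes
all Kaluza-Klein (KK) modes and is exact in $\vartheta$. We allow every bilinear
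operator compatible with the symmetries, with one exception. The UV operators
containing $N_{iL}$ that are not displayed in Eq.~(\ref{LUV}) are postponed to
Section~\ref{higher}.

\subsection{Flavor structure with the exact Higgs and KK dependence}

Consider the neutral leptons. The $E_\alpha$ have no neutral component, so the only
bulk fields involved are $\zeta$, $\xi$ and $N_i$. Their bilinears in the bulk and on
the IR brane conserve lepton number and are invariant under the diagonal $A_4$. By
Schur's lemma they are proportional to the identity in flavor. On the UV brane,
$A_4^L$ implies the same for the bilinears of $\zeta$ and $\xi$, and it forbids their
mixing with the singlets $E_\alpha$, $e_{\alpha R}$, $N_i$ and $n_i$. The Higgs is
flavor blind.

The bulk problem therefore consists of three identical copies of a one-flavor
problem. Flavor enters only through the boundary data $\nu_L$ and $u_in_i$. The
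solution is linear in these data, so the effective Lagrangian must be
\begin{equation}
\mathcal L_\nu=\Pi_\nu\,\bar\nu_L\cdot\cancel p\,\nu_L
+\Pi_{ij}\,\bar n_i\cancel p\,n_j
-\Big[\sum_iF_i\,(\bar\nu_L\cdot u_i)\,n_i
+\frac12\theta_{ij}\overline{n_i^c}\,n_j+\text{h.c.}\Big].
\label{Lnu}
\end{equation}
The form factors $\Pi_\nu$ and $F_i$ are real functions of $p^2$ and $\vartheta$, and
they carry no flavor index.

In the charged sector, the same argument applies to the bulk and IR terms. The UV
terms involving $E_\alpha$ and $e_{\alpha R}$ are not universal, but $V^E$ makes them
diagonal. Hence
\begin{equation}
\mathcal L_e=\sum_\alpha\Big[\Pi_{L\alpha}\,\bar e_{\alpha L}\cancel p\,e_{\alpha L}
+\Pi_{R\alpha}\,\bar e_{\alpha R}\cancel p\,e_{\alpha R}
-(F_\alpha\,\bar e_{\alpha L}e_{\alpha R}+\text{h.c.})\Big].
\label{Le}
\end{equation}
The charged current is diagonal in this basis for the same reason. All form factors
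are regular at $p=0$ (see Appendix~\ref{solutions}).

Integrating out the $n_i$ and normalizing $\nu_L$ gives the mass term
$\frac12\bar\nu_L\,m_\nu\,\nu_L^c+\text{h.c.}$, with
\begin{equation}
m_\nu=\sum_{i,j=1}^2\mu_{ij}\,u_iu_j^T,\qquad
\mu_{ij}=\frac{F_i(0)F_j(0)}{\Pi_\nu(0)}\,(\theta^{-1})_{ij}.
\label{mnu}
\end{equation}
This is our first result. \emph{The brane masses, the BKT, the KK modes and the Higgs
non-linearities change only the real symmetric $2\times2$ matrix $\mu$.} The only
approximation is the seesaw expansion. Its relative corrections are of order
$m_\nu^2R'^2$ and $m_\nu\Pi_{ij}/\theta$, both below $10^{-20}$ in the example of
Section~\ref{constraints}. The argument does not use the values of the $u_i$, so it
applies to any other choice of residual symmetry for the neutral singlets.

\subsection{Lepton masses}

The form factors at $p=0$ are computed in Appendix~\ref{solutions}. With
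$f_c^2=(1-2c)/(1-r^{1-2c})$ and no BKT, they give
\begin{align}
m_\alpha&=\frac{|x\,y_\alpha|\sin\vartheta}{\sqrt2\,R'}\;r^{c_\xi-c_\zeta}\,
\frac{f_{c_\zeta}f_{-c_\alpha}}{\sqrt{\iota_e\rho_\alpha}}\,
\big[1+\mathcal O(m_\alpha^2R'^2)\big],\label{me}\\
\mu_{ij}&=\frac{\sin^2\vartheta\,f_{c_\zeta}^2}{2R'\,\iota_\nu}\;
y_iy_j\,r^{-c_i-c_j}\,(\theta^{-1})_{ij},\label{mu}
\end{align}
where
\begin{align}
\iota_\nu&=1+x^2r^{2(c_\xi-c_\zeta)}\frac{f_{c_\zeta}^2}{f_{c_\xi}^2}
+\frac{\sin^2\vartheta}2\sum_iy_i^2\frac{f_{c_\zeta}^2}{f_{c_i}^2},\qquad
\rho_\alpha=1+y_\alpha^2\frac{f_{-c_\alpha}^2}{f_{-c_\xi}^2},\nonumber\\
\iota_e&=1+x^2r^{2(c_\xi-c_\zeta)}\Big[\frac{f_{c_\zeta}^2}{f_{c_\xi}^2}
+\frac{\sin^2\vartheta}2\sum_\beta y_\beta^2\frac{f_{c_\zeta}^2}{f_{c_\beta}^2}\Big].
\label{norms}
\end{align}
The factors $f_{-c_\alpha}$ produce the charged lepton hierarchy from bulk masses of
order one, and the $c_i$ set the neutrino mass scale. The normalizations $\iota_\nu$
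and $\iota_e$ do not depend on the flavor, in contrast with their counterpart
in~\cite{ACS}.

\subsection{Neutrino mixing}

The matrix in Eq.~(\ref{mnu}) annihilates
\begin{equation}
u_1\times u_2=\big(\gamma^2,\,-\tfrac13,\,\tfrac13+i\sigma\big)^T,\qquad
|u_1\times u_2|^2=\tfrac{10}9 .
\end{equation}
One neutrino is thus massless. Its large electron content identifies it with $\nu_1$,
so the ordering is normal. The first column of the mixing matrix $U$ is
\begin{equation}
\big(|U_{e1}|^2,|U_{\mu1}|^2,|U_{\tau1}|^2\big)
=\frac1{10}\big(\varphi^4,\,1,\,9-\varphi^4\big)=(0.6854,\,0.1,\,0.2146).
\label{column}
\end{equation}
It differs from the column $(\varphi^2,\varphi^{-2},1)/4$ that follows from a residual
$Z_2$ in $A_5$~\cite{VL}. In the standard parametrization it implies
\begin{equation}
s_{12}^2=1-\frac{\varphi^4}{10\,c_{13}^2},\qquad
\cos\delta=\frac{\frac1{10}-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}
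{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\label{sumrules}
\end{equation}

The reality of $\mu$ also determines $\theta_{23}$. Define the $3\times2$ matrix
$B=(u_1,u_2)$, so that $m_\nu=B\mu B^T$ and
\begin{equation}
B^\dagger B=\Gamma+i\gamma\,\epsilon,\qquad
\Gamma=\begin{pmatrix}1&-\sigma^2\\-\sigma^2&2\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Let $K=\mu\Gamma\mu$ and $\Delta=\det\mu$. Since $\mu\epsilon\mu=\Delta\,\epsilon$,
we have
\begin{equation}
h\equiv m_\nu m_\nu^\dagger=B\,(K-i\gamma\Delta\,\epsilon)\,B^\dagger ,
\label{hmatrix}
\end{equation}
with diagonal entries
\begin{equation}
h_{ee}=\sigma^2(K_{11}-2K_{12}+K_{22}),\qquad
h_{\mu\mu}=\gamma^2K_{11}+K_{22}-2\gamma^2\Delta,\qquad
h_{\tau\tau}=\gamma^2K_{22}.
\end{equation}
In terms of observables,
\begin{equation}
h_{\alpha\alpha}=m_2^2\,(1-|U_{\alpha1}|^2)+(m_3^2-m_2^2)\,|U_{\alpha3}|^2,\qquad
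m_2m_3=|\Delta|\det(B^\dagger B)=\tfrac{10}9|\Delta| .
\label{hobs}
\end{equation}
The two mass splittings and $\theta_{13}$ therefore fix $|\Delta|$ and $h_{ee}$. For
each sign of $\Delta$ they also fix
\begin{equation}
A=\frac{h_{ee}}{\sigma^2},\qquad C=\frac{m_2^2+m_3^2-h_{ee}}{\gamma^2}+2\Delta .
\end{equation}
The expressions for $h_{ee}$ and $\mathrm{tr}\,h$ give
$K_{11}=C-(1+\gamma^{-2})K_{22}$ and $2K_{12}=C-A-\gamma^{-2}K_{22}$. The identity
$\det K=\Delta^2\det\Gamma$ then becomes a quadratic equation,
\begin{equation}
4K_{22}\big[C-(1+\gamma^{-2})K_{22}\big]-\big(C-A-\gamma^{-2}K_{22}\big)^2
=4(2-\sigma^4)\Delta^2 .
\label{quadratic}
\end{equation}
Each root determines $h_{\tau\tau}$, and hence $|U_{\tau3}|^2=c_{23}^2c_{13}^2$.

We take $m_2^2=74.65$ meV$^2$, $m_3^2=2509$ meV$^2$ and
$s_{13}^2=0.02218$~\cite{Capozzi}. In meV$^2$ this gives $h_{ee}=77.48$, $A=608.5$,
$\Delta=\pm389.5$, and $C=3650.8$ or $2092.8$ for the two signs. The roots are
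$K_{22}=1452.4$ and $727.6$ for $\Delta>0$, and $692$ and $497$ for $\Delta<0$. They
correspond to $s_{23}^2=0.492$, $0.76$, $0.77$ and $0.84$, so only the first one is
viable. It has $K_{11}=534.0$ and $K_{12}=689.0$, and up to an overall sign
\begin{equation}
\mu=\begin{pmatrix}18.93&10.65\\10.65&26.56\end{pmatrix}\text{meV}.
\label{mufit}
\end{equation}
The three parameters are of similar size.

Equation~(\ref{sumrules}) now gives $s_{12}^2=0.2990$ and $\cos\delta=-0.873$. To find
the sign of $\sin\delta$ we use Eq.~(\ref{hmatrix}), which yields, in meV$^2$,
\begin{equation}
h_{e\mu}=-181.5+151.1\,i,\qquad h_{\mu\tau}=601.3+1039.3\,i,\qquad
h_{\tau e}=-254.5+121.3\,i .
\end{equation}
The Jarlskog invariant is
$J=\mathrm{Im}(h_{e\mu}h_{\mu\tau}h_{\tau e})/[m_2^2m_3^2(m_3^2-m_2^2)]=-0.0163$.
Therefore\footnote{The mirror model with $u_2\to u_2^*$ has $\delta=151^\circ$ and is
otherwise identical.}
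\begin{equation}
\delta=209^\circ,\qquad
m_{\beta\beta}=\sigma^2|\mu_{11}-2\mu_{12}+\mu_{22}|=3.1~\text{meV},\qquad
\sum_km_k=58.7~\text{meV}.
\end{equation}

\section{Higher order effects\label{higher}}

We now allow operators with any number of fields, and loops. It is convenient to
write $\mathcal L=\mathcal L_0+\mathcal L_N$, where $\mathcal L_N$ collects all UV
terms that contain $N_i$ or $n_i$. The theory defined by $\mathcal L_0$ has massive
charged leptons and massless neutrinos. It contains all the TeV scale resonances and
all their bulk and IR interactions.

\subsection{Selection rules at all loop orders}

Our second result is the following. \emph{For any values of its couplings,
$\mathcal L_0$ is invariant under $V$, total lepton number and CP. At every order in
perturbation theory, its lepton EDM vanish and its amplitudes change each of $L_e$,
$L_\mu$ and $L_\tau$ by an even number.}

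To prove it, let $s\in V$ act on all the triplets at once, and multiply
$e_{\alpha R}$ by $s_{\alpha\alpha}$. This transformation belongs to the diagonal
$A_4$, so the bulk and the IR brane are invariant. It does not belong to $G_{UV}$.
However, the UV terms in $\mathcal L_0$ contain no $N_i$. On the fields that they do
contain, it coincides with $(s,s)\in A_4^L\times V^E\subset G_{UV}$, so they are
invariant too. Likewise, total lepton number coincides with $U(1)_\ell$ on these
fields, and CP coincides with CP$'$. The Higgs v.e.v. preserves all three symmetries.
They survive a flavor blind, CP invariant regularization, and so they constrain the
counterterms and the renormalized amplitudes.

The three flavors carry the three non-trivial characters of $V$. The mass eigenstates
are therefore flavor eigenstates at any order. The element of $V$ that changes the
sign of flavors $\beta$ and $\gamma$ requires $\Delta L_\beta+\Delta L_\gamma$ to be
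even. Lepton number conservation equates this sum to $-\Delta L_\alpha$, where
$\alpha$ is the third flavor. Finally, an EDM is odd under CP. This completes the
proof.

It follows that $\mu\to e\gamma$, $\mu\to3e$, $\mu-e$ conversion, $\tau\to\ell\gamma$,
$\tau\to\ell+\text{hadrons}$, all the modes $\tau\to3\ell$, and
$Z,h\to\ell\bar\ell'$ with $\ell\ne\ell'$ are forbidden. This includes
$\tau^-\to e^+\mu^-\mu^-$ and $\tau^-\to\mu^+e^-e^-$, which a residual $Z_3$ would
allow~\cite{triality}. The statement about EDM concerns leptonic sources only. CP
violation in the quark sector, which we do not specify, is a separate contribution.

\subsection{Flavor violation from the seesaw sector}

The selection rules are violated only by $\mathcal L_N$. We estimate the size of this
violation by power counting, taking $c_1\simeq c_2=c_N<0$.

If the IR couplings of the $N_i$ were absent, the full theory would conserve CP$'$
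and a $V$ acting trivially on $N_i$ and $n_i$. A diagram that violates the rules must
therefore contain $N_i$ lines stretching from one brane to the other. These lines are
exponentially damped at Euclidean momenta above $1/R'$. At lower momenta each field
$N_{iL}(R)$ carries a factor $r^{-c_N}$ relative to its IR value.

After integrating out the $n_i$, the leading UV operator is the Majorana term
$(\theta^{-1})_{ij}(\bar N_{iL}\cdot u_i)(\bar N_{jL}\cdot u_j)^T$~\cite{AHV}. Its
strength at the IR scale is
\begin{equation}
\varepsilon=r^{-2c_N}\,\|\theta^{-1}\|\sim
\frac{2\iota_\nu\,m_\nu R'}{y_i^2\sin^2\vartheta\,f_{c_\zeta}^2},
\label{eps}
\end{equation}
where we have used Eq.~(\ref{mu}). It is thus fixed by the light neutrino mass. A
process that conserves lepton number needs two insertions of this operator, or one
insertion of a UV kinetic term for $N_{iL}$. The latter has a coefficient at most of
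order $R\|\theta^{-1}\|^2$. Giving up all loop and mixing suppressions, we find
\begin{equation}
\mathcal B_{\rm LFV}\lesssim\kappa^2,\qquad |d_e|\lesssim e\,m_eR'^2\,\kappa,\qquad
\kappa=\varepsilon^2+\varepsilon\,r\,\|\theta^{-1}\| .
\label{estimate}
\end{equation}
In the example below $\varepsilon\simeq6\times10^{-10}$ and
$\kappa\simeq3\times10^{-19}$.

\subsection{Corrections to lepton mixing}

Most loops leave the form of Eq.~(\ref{mnu}) unchanged. Keep in $\mathcal L_0$ all
operators bilinear in the leptons, with arbitrary couplings to the bosons, and omit
for the moment the UV terms containing $E_\alpha$ or $e_{\alpha R}$. By Schur's lemma
this theory has an accidental $U(3)$ flavor symmetry. The Majorana term supplies the
spurions $(\theta^{-1})_{ij}u_iu_j^T\sim\mathbf 3\otimes\mathbf 3$, while
$m_\nu\sim\mathbf 6$. The $\mathbf 6$ occurs only once in $\mathbf 3\otimes\mathbf 3$.
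At first order in $\varepsilon$, and at any loop order, $m_\nu$ is therefore a
combination of $u_1u_1^T$, $u_2u_2^T$ and $u_1u_2^T+u_2u_1^T$. The coefficients are
real by CP, so these loops only renormalize $\mu$.

Three effects can change the form of $m_\nu$. For them we have only estimates.
\begin{itemize}
\item Loops with $e_{\alpha R}$ break $U(3)$. The largest is due to $\tau_R$, and is of
relative order $g_*^2f_{-c_\tau}^2/16\pi^2$. This is $2\times10^{-3}$ in our example.
\item The postponed UV operators include Majorana masses for the other components of
$N_{iL}$. They are proportional to the lepton number spurion $\theta$, whereas the
seesaw term is proportional to $\theta^{-1}$. Their relative effect is of order
$\theta^2\sim10^{-5}$. The UV kinetic terms of $N_{iL}$ are further suppressed by $r$.
\item Operators with four or more leptons can respect $A_4$ and break $U(3)$. They
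enter $m_\nu$ only through loops, and are suppressed by powers of the KK scale over the
local cutoff. We have not computed their effect.
\end{itemize}
The first two are well below the present errors on the mixing angles. None of the three
affects the selection rules of $\mathcal L_0$.

\subsection{Why the doublets need their own symmetry}

One may ask whether the UV BKT could be made universal without a separate group for the
doublets. Consider the class of models of~\cite{CDGG,ACS,HS1,HS2}. A finite group $G$
acts on three doublets and three right-handed neutrinos through unitary representations
$\rho_L$ and $\rho_N$. A subgroup $G_{UV}$ preserves an invertible Majorana matrix
$\theta$, which we take to have distinct singular values.

\emph{If $G_{UV}$ forbids non-universal kinetic terms for the doublets, then $G$ has a
normal subgroup that acts irreducibly on the doublets and trivially on the right-handed
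neutrinos.}

Indeed, the hypothesis means that $\rho_L$ is irreducible on $G_{UV}$. Otherwise the
projector on an invariant subspace would be an allowed kinetic matrix. Every element of
$\rho_N(G_{UV})$ preserves $\theta$ and so commutes with $\theta^\dagger\theta$. In the
basis where $\theta$ is diagonal, it is then a diagonal matrix of signs. Hence the
normal subgroup $G_0=G_{UV}\cap\ker\rho_N$ has index $1$, $2$, $4$ or $8$ in $G_{UV}$.

We now use a standard theorem (Corollary 11.29 of~\cite{Isaacs}). If an irreducible
representation of dimension $d$ has an irreducible constituent of dimension $d_0$ on a
normal subgroup, then $d/d_0$ is an integer that divides the index. Here $d=3$, which
forces $d_0=3$. So $G_0$, and with it $\ker\rho_N$, acts irreducibly on the doublets.

This fails whenever $\rho_N$ equals $\rho_L$ up to phases, as it does in the models
quoted. Their flavor violating BKT thus cannot be forbidden by choosing another group.
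If $\rho_N$ is also irreducible, both $\ker\rho_N$ and $G/\ker\rho_N$ have an
irreducible triplet. Each then has at least twelve elements, so that
$|G|\ge144=|A_4\times A_4|$.

\section{Electroweak and flavor constraints\label{constraints}}

We consider three sets of constraints.
\begin{itemize}
\item \textbf{LFV and EDM}. Equation~(\ref{estimate}) gives
$\mathcal B_{\rm LFV}\lesssim10^{-36}$ and $|d_e|\lesssim10^{-42}\,e\,$cm in our
example. These observables place no bound on $1/R'$ at the TeV scale. Conversely, a
signal at MEG~II, Mu3e, Mu2e or COMET, or a flavor violating $\tau$ decay at Belle~II,
would exclude the model.

\item \textbf{Electroweak precision tests}. The lepton couplings to the $W$ and $Z$ are
shifted by amounts of order $\sin^2\vartheta\,f_{c_\zeta}^2$ for the doublets and
$\sin^2\vartheta\,f_{-c_\tau}^2$ for $\tau_R$. These are $8\times10^{-5}$ and
$4\times10^{-4}$ in our example. They are below the per mille accuracy of the data, even
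without the custodial protection of~\cite{custodial}. The bounds from oblique parameters
and from the quark sector are those of any minimal GHU model.

\item \textbf{Neutrino oscillations}. Table~\ref{fit} compares the predictions with two
recent global fits. The solar angle is $0.7\sigma$ from the JUNO value, and within about
$1\sigma$ of both fits. For comparison, a tri-bimaximal first or second column gives
$s_{12}^2=0.318$ or $0.341$, which are $2.3\sigma$ and $5.8\sigma$ from JUNO. The phase
$\delta$ lies within $1\sigma$ of both fits. The atmospheric angle coincides with the
best fit of~\cite{Capozzi}, and lies in the $2\sigma$ range $0.454-0.576$
of~\cite{Beccaria}.
\end{itemize}

\begin{table}[h]
\begin{tabular}{cccc}
\hline
 & ~prediction~ & ~Ref.~\cite{Capozzi} ($1\sigma$ range)~ & ~Ref.~\cite{Beccaria}~\\
\hline
$\sin^2\theta_{12}$ & $0.2990\pm0.0004$ & $0.3047~(0.2993-0.3104)$ & $0.3033^{+0.0057}_{-0.0056}$\\
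$\sin^2\theta_{23}$ & $0.492\pm0.002$ & $0.491~(0.470-0.538)$ & $0.546^{+0.017}_{-0.024}$\\
$\delta\,[^\circ]$ & $209\pm1$ & $213~(189-242)$ & $194^{+22}_{-20}$\\
\hline
\end{tabular}
\caption{Tree-level predictions and global fits for normal ordering. The errors on the
predictions are propagated from the inputs and are dominated by
$\theta_{13}$.\label{fit}}
\end{table}

The residual symmetries of the $N_i$ were chosen among finitely many possibilities with
the data in view. The present agreement is therefore not by itself evidence for $A_5$.
The predictions are nevertheless sharp. A value of $s_{12}^2$ established near $0.305$,
or of $s_{23}^2$ near $0.55$, would rule out this choice. The protection of
Section~\ref{higher} does not depend on it.

\subsection{A numerical example}

All the numbers below follow from Eqs.~(\ref{me})--(\ref{norms}). We set the BKT to
zero and take
\begin{equation}
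1/R'=3~\text{TeV},\qquad r=10^{-15},\qquad x=y_\alpha=y_i=1,\qquad
c_\zeta=c_\xi=0.55,\qquad c_1=c_2=-0.4 .
\end{equation}
For $g=0.65$ this gives $g_*=3.82$, $f=1.57$ TeV, $\sin\vartheta=0.157$,
$f_{c_\zeta}^2=3.27\times10^{-3}$ and $\iota_e\simeq\iota_\nu\simeq2$. The mass formulae
become
\begin{equation}
m_\alpha=13.4~\text{GeV}\times\frac{f_{-c_\alpha}}{\sqrt{\rho_\alpha}},\qquad
\mu=0.060~\text{meV}\times\theta^{-1}.
\end{equation}
The running masses $0.49$ MeV, $0.103$ GeV and $1.76$ GeV at the TeV scale, and the
matrix in Eq.~(\ref{mufit}), are reproduced by
\begin{equation}
c_{e,\mu,\tau}=(-0.788,\,-0.620,\,-0.514),\qquad
\theta=10^{-3}\begin{pmatrix}4.09&-1.64\\-1.64&2.92\end{pmatrix}.
\end{equation}
The Majorana scale $\theta/R$ is about $10^{16}$ GeV, and $f_{-c_\tau}^2=0.017$.

The collider signatures differ from those of~\cite{ACS}. There, a small $A_4$ breaking
suppresses the $\tau$ Yukawa coupling. This forces $\tau_R$ to be composite and brings
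a lepton bi-doublet down to a few hundred GeV. Here that suppression is absent and
$\tau_R$ is only weakly composite. The leptonic resonances have masses of order $1/R'$
and come in approximately degenerate flavor triplets. Each of them carries a definite
$V$ charge, and so couples singly to just one lepton flavor.

\section{Conclusions\label{conclusions}}

Earlier GHU models with discrete lepton symmetries suffer from flavor violating kinetic
terms on the UV brane and from non-universal couplings on the IR brane. We have removed
both by symmetry. The doublets remain an irreducible triplet on both branes, and the
charged lepton hierarchy comes from the bulk masses of three triplets of singlets.

Two statements hold for arbitrary brane couplings. The tree-level neutrino mass matrix
has the form of Eq.~(\ref{mnu}), with the complete KK and Higgs dependence included. In
the absence of the seesaw sector, an exact Klein group and CP forbid neutrinoless LFV
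decays, $\mu-e$ conversion and lepton EDM at all loop orders. The violation of these
rules is controlled by the light neutrino masses, and we estimate it to be unobservable.

The price is CP invariance of the composite lepton sector and a larger discrete group.
We have shown that such an enlargement cannot be avoided in the earlier class of models.
With icosahedral residual symmetries, three real parameters account for the six
oscillation parameters and fix the absolute masses and $m_{\beta\beta}$. These are
tree-level predictions, whose flavor dependent loop corrections remain to be computed.
JUNO, DUNE and Hyper-Kamiokande can test them.

\appendix

\section{Group theory\label{groups}}

The $A_4$ triplet is generated by
\begin{equation}
S=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-1\end{pmatrix},\qquad
T=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\end{equation}
The group $V$ consists of the identity and the three conjugates of $S$. The $A_5$
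triplet is the rotation group of the dodecahedron whose vertices are
$(\pm1,\pm1,\pm1)/\sqrt3$ and the cyclic permutations of $(\pm\sigma,\pm\gamma,0)$. Both
$S$ and $T$ permute these vertices, so $A_4\subset A_5$.

Let $g_1,g_2\in A_5$ be rotations of order three about the vertices $(\sigma,\gamma,0)$
and $(\gamma,0,\sigma)$. Clearly $g_1u_1=u_1$. The real and imaginary parts of $u_2$ are
orthonormal and perpendicular to the axis of $g_2$. We can therefore choose the sense of
rotation so that $g_2u_2=\omega u_2$. We define
\begin{equation}
Z_3^{(1)}=\langle g_1\rangle\subset A_5^{(1)},\qquad
Z_3^{(2)}=\langle\omega^2g_2\rangle\subset U(1)_2\times A_5^{(2)} .
\end{equation}
Each generator has the eigenvalue $1$ exactly once, with eigenvector $u_i$.

The matrix $X=\mathrm{diag}(1,-1,1)$ that defines CP$'$ is minus an element of $V$, so it
belongs to $U(1)_2\times A_5^{(2)}$. It is a reflection that fixes the axis of $g_2$.
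Hence $X(\omega^2g_2)^*X=(\omega^2g_2)^{-1}$, and CP$'$ is compatible with $Z_3^{(2)}$.
Moreover $u_1^*=u_1$ and $Xu_2^*=u_2$. The mixing terms in Eq.~(\ref{LUV}) are thus
invariant under CP$'$ when the $n_i$ transform canonically.

\section{Bulk solutions at zero momentum\label{solutions}}

At $p=0$ the two chiralities decouple, with $\chi_L\propto z^{-c}$ and
$\chi_R\propto z^c$. The UV data fix the left-handed profiles of $\zeta$ and $\xi$, and
Eq.~(\ref{IRbc}) then fixes those of $E_\alpha$ and $N_i$. For the right-handed profiles
the roles are exchanged. The solution is unique, so there is no zero mode with vanishing
boundary data and the form factors are regular at $p=0$. BKT do not affect this argument.

The IR conditions apply to the fields rotated by $\vartheta$ in the $(4,5)$ plane of
$SO(5)$. The components $\nu\subset l_\zeta$ and $e\subset l_\xi$ have overlap
$1/\sqrt2$ with the fourth direction. The rotation therefore takes each of them into the
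corresponding singlet with amplitude $\sin\vartheta/\sqrt2$, up to a sign that we absorb
in $y_i$ and $y_\alpha$. For a source $(\nu_L,e_L)$ the non-zero profiles are
\begin{align}
l_{\zeta L}&=\Big(\frac zR\Big)^{-c_\zeta}\binom{\nu_L}{e_L},&
N_{iL}&=\frac{y_i\sin\vartheta}{\sqrt2}\,r^{c_\zeta}\Big(\frac z{R'}\Big)^{-c_i}\nu_L,
\nonumber\\
l_{\xi L}&=-x\Big(\frac zR\Big)^{-c_\xi}\binom{\nu_L}{e_L},&
E_{\alpha L}&=-\frac{x\,y_\alpha\sin\vartheta}{\sqrt2}\,r^{c_\xi}
\Big(\frac z{R'}\Big)^{-c_\alpha}e_L .
\end{align}
For a source $e_{\alpha R}$ we have $(E_{\alpha R})_\alpha=(z/R)^{c_\alpha}e_{\alpha R}$.
The accompanying profile in $\xi_R$ is $-y_\alpha r^{-c_\alpha}(z/R')^{c_\xi}e_{\alpha R}$
times a unit $SO(5)$ vector.

Inserting the UV values of these profiles in Eq.~(\ref{LUV}) gives
\begin{equation}
F_i(0)=\frac{y_i\sin\vartheta}{\sqrt2}\,r^{c_\zeta-c_i},\qquad
F_\alpha(0)=-\frac{x\,y_\alpha\sin\vartheta}{\sqrt2}\,r^{c_\xi-c_\alpha}.
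\end{equation}
Since the action is stationary, its term linear in $\cancel p$ is the kinetic term
evaluated on the $p=0$ solution. Using $\int_R^{R'}dz\,(z/R')^{-2c}=R'/f_c^2$ we obtain
\begin{equation}
\Pi_\nu(0)=\frac{R'r^{2c_\zeta}}{f_{c_\zeta}^2}\,\iota_\nu,\qquad
\Pi_{L\alpha}(0)=\frac{R'r^{2c_\zeta}}{f_{c_\zeta}^2}\,\iota_e,\qquad
\Pi_{R\alpha}(0)=\frac{R'r^{-2c_\alpha}}{f_{-c_\alpha}^2}\,\rho_\alpha .
\end{equation}
BKT add their values on the same profiles to these normalizations.
Equation~(\ref{me}) follows from
$m_\alpha=|F_\alpha|/\sqrt{\Pi_{L\alpha}\Pi_{R\alpha}}$, and Eq.~(\ref{mu}) follows from
Eq.~(\ref{mnu}).

\end{document}
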